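# Exactly Truthful, Exactly Clearing, and Approximately Competitive Exchange (via Differential Privacy)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a prior-free exchange mechanism for $n$ traders with arbitrary preferences over money and a fixed finite set of trades in several goods. It is exactly truthful, no trader regrets taking part, and goods and money balance on every run. In expectation, all but $O(\sqrt{n\log n})$ traders get their best trade at one common price vector, up to a fee of $1/n$. No truthful mechanism improves this to $o(\sqrt n)$. As a consequence we obtain a truthful, budget-balanced and asymptotically efficient double auction for heterogeneous goods that allows complementarities and traders who both buy and sell. The main tool is *differential privacy*, which we use to choose prices and quotas that barely depend on any one report.

## 1 Introduction

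We study how to run a market in which every good that is bought must be supplied by another participant. Traders may be buyers, sellers or both. They may want bundles, have budgets, and be unable to make some trades. The organizer owns no goods, has no money, and has no prior. We would like to reach a *competitive* outcome, in which one price vector is announced, each trader makes her best trade at those prices, and the trades add up to zero.

Large markets have outcomes that are nearly competitive even without convex preferences (Starr, 1969). Incentives are the obstacle. Competitive outcomes cannot be implemented truthfully (Hurwicz, 1972), and even with one buyer and one seller, efficiency conflicts with voluntary participation and budget balance (Myerson and Satterthwaite, 1983).

For one good and single-unit traders, McAfee (1992) showed that this conflict fades as the market grows. His double auction is truthful, individually rational, runs no deficit, and gives up at most one trade. Later prior-free extensions either restrict the preferences or weaken truthfulness or market clearing. To our knowledge it has remained open whether these properties, together with asymptotic efficiency, can be had for several goods and unrestricted valuations.

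We show that they can. Our starting point is the method of Kannan, Morgenstern, Roth and Wu (2014) for school choice: compute a coordinating signal under differential privacy, let each participant choose her favorite option given the signal, and absorb the noise with a few empty seats. That method gives approximate truthfulness, and it relies on seats that exist whatever anybody reports. An exchange has no such supply, since one trader's purchase is another's sale. We show how to obtain the slack from the traders themselves, and how to use it to make truthfulness exact.

### 1.1 Our Results and Techniques

There are $m$ goods and a finite set $X\subset\mathbb Z^m\setminus\{0\}$ of possible net trades. For example, $X$ may contain all orders that buy and sell at most ten units in total. Trader $i$ ends with a trade $x_i\in X\cup\{0\}$, makes a payment $t_i\in\mathbb R$, and has utility $u_i(x_i,t_i)$, where $u_i(0,0)=0$.

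**Definition 1.** A mechanism is *admissible* if, on every run:

1. (Market Clearing) $\sum_i x_i=0$.
2. (Budget Balance) $\sum_i t_i=0$.
3. (Individual Rationality) $u_i(x_i,t_i)\ge 0$ for every truthful trader $i$.

We relax none of these conditions. We relax only the number of traders who get what they demand.

**Definition 2 (Competitive Trader).** Trader $i$ is *competitive* at prices $p\in\mathbb R^m$ if:

1. either $(x_i,t_i)=(0,0)$, or $x_i\in X$ and $p\cdot x_i\le t_i\le p\cdot x_i+1/n$; and
2. $u_i(x_i,t_i)\ge 0$, and $u_i(x_i,t_i)\ge u_i(x,\,p\cdot x+1/n)$ for every $x\in X$.

By *truthful* we mean that a trader's lottery from honest reporting stochastically dominates her lottery from any other report, whatever the others say.

**Theorem 1 (Informal).** *There is an admissible, truthful mechanism that announces prices at which, in expectation, all but $O(\sqrt{n\log n})$ traders are competitive. No truthful mechanism that clears the market achieves $o(\sqrt n)$, even with one good.*

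When utilities are quasi-linear, this answers the question about double auctions.

**Theorem 2 (Informal).** *For arbitrary bounded valuations, the same mechanism has expected gains from trade at least $\mathrm{OPT}-O(\sqrt{n\log n})$. A simpler admissible mechanism, truthful for every outcome of its coins, loses $O(n^{2/3}\sqrt{\log n})$.*

**Remark 1.** The bounds hold for every preference profile. We assume no substitutability, convexity, replication or uniqueness of equilibrium. The set $X$ is fixed as $n$ grows, and all hidden constants depend only on $X$. They can be very large when $X$ is large.

The private signal consists of a price vector and a *quota* for each trade, chosen so that the quotas add up to a zero net trade. Traders then pick in turn while the quotas last. Three further steps make this exact.

1. We cancel each pick with a small probability, calibrated so that a trader's chance of being served under each signal does not depend on her report. Privacy is what makes this probability small.
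2. We replace cancelled picks from a small *reserve* of traders. Each of them is asked about only one contract, so she can be called on or passed over without harming her incentives.
3. A private signal occasionally has quotas that cannot be filled. Shutting the market in that case would be manipulable. Instead we make such signals about $n$ times *more* likely and serve just one random trader, with the reserve as her counterparty. Each trader's own lottery is unchanged.

## 2 Related Work

### 2.1 Incentives in Exchange

Trade reduction (McAfee, 1992) has been extended to many settings in which a trader's private information is a single number (Gonen et al., 2007; Dütting et al., 2017). For multi-unit traders and one good there are mechanisms of Segal-Halevi et al. (2018a) and of Loertscher and Mezzetti (2021).

The closest result to Theorem 2 is the MIDA mechanism of Segal-Halevi et al. (2018b). It handles several goods by splitting the market at random and using each half's prices in the other half. It requires gross-substitutes valuations and sellers who each hold one kind of good. On its domain, MIDA's guarantee is multiplicative and needs no bound on values, as is true of McAfee's, and we do not improve those guarantees there. What we remove is the restriction on the domain. Mechanisms for richer two-sided markets (Blumrosen and Dobzinski, 2014; Colini-Baldeschi et al., 2020) use distributional information and give approximation factors that do not tend to one.

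| Reference | Preferences | Guarantee |
|---|---|---|
| McAfee (1992) | One good, single units | Loses one trade |
| Segal-Halevi et al. (2018a) | One good, decreasing marginal values | Asymptotically efficient |
| Segal-Halevi et al. (2018b) | Gross substitutes, single-good sellers | Asymptotically efficient |
| This paper | Arbitrary on $X$ | Asymptotically efficient and competitive |

*Table 1: Prior-free mechanisms that are exactly truthful, feasible and individually rational, and run no deficit.*

In general equilibrium, Roberts and Postlewaite (1976) showed that the gain from manipulating prices vanishes in large economies under a continuity condition, and Azevedo and Budish (2019) developed a general notion of this kind. Barberà and Jackson (1995) showed that deterministic, anonymous, strategy-proof exchange rules satisfying a few further axioms remain inefficient in the limit. Córdoba and Hammond (1998) and Kovalenkov (2002) approach Walrasian outcomes by relaxing market clearing or incentives, or by restricting the economies considered. Hashimoto (2018) combines sampled prices with serial choice to allocate an outside supply. Our second mechanism uses the same combination. The fact that a yes-or-no offer at fixed terms stays truthful under rationing is classical, and it underlies the rules of Barberà and Jackson.

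### 2.2 Privacy and Truthfulness

McSherry and Talwar (2007) observed that privacy implies approximate truthfulness, and introduced the exponential mechanism that we use. Nissim et al. (2012) and Huang and Kannan (2012) obtained exact truthfulness in some settings, by punishments and by payments respectively. Private signals have been used to coordinate allocations (Hsu et al., 2014), stable matchings (Kannan et al., 2014) and equilibria of large games (Kearns et al., 2015; Cummings et al., 2015), with approximate incentives. Diana et al. (2020) give private call auctions for one good, in which the organizer takes on a small inventory.

Our cancellation step is in the spirit of consensus estimates (Goldberg and Hartline, 2003), which also seek a statistic that most bidders cannot move. The difficulty here is that cancelling one trade leaves other trades without a counterparty.

## 3 Preliminaries

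### 3.1 Exchange Markets

Let $B=|X|$ and $D=\max_{x\in X}\|x\|$, where $\|\cdot\|$ is the Euclidean norm. A report is a function $u_i:(X\cup\{0\})\times\mathbb R\to\mathbb R\cup\{-\infty\}$ that is non-increasing in the payment, with $u_i(0,0)=0$. The value $-\infty$ marks outcomes that the trader cannot carry out. We choose the unit of money so that nobody will pay more than $1$: we assume $u_i(x,t)<0$ for $x\in X$ and $t>1$. The *null report* gives value $-\infty$ to every trade in $X$.

**Definition 3.** A mechanism is *truthful* if, for every trader $i$ with utility $u_i$, all reports of the others, and every bounded non-decreasing $\varphi$, reporting $u_i$ maximizes $\mathbb E[\varphi(u_i(x_i,t_i))]$. It is *universally truthful* if reporting $u_i$ maximizes $u_i(x_i,t_i)$ for every outcome of its coins.

We smooth out ties with tiny fees. For each $i$ and $x\in X$, draw $\xi_{i,x}$ independently and uniformly from $[0,1/n]$. At prices $p$, trader $i$'s *contract* for $x$ is the outcome $(x,\;p\cdot x+\xi_{i,x})$. Her *favorite* is the best of her $B$ contracts and $(0,0)$. Here and whenever she chooses, ties are broken toward $(0,0)$ and then by a fixed order on $X$. A trader who receives her favorite is competitive at $p$.

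Let $C_x(p)$ be the number of traders whose favorite at $p$ is $x$. We use the price grid
$$P=\{p\in n^{-2}\mathbb Z^m:\ \|p\|\le n\}.$$

For a finite set $Y\subset\mathbb Z^m$, call $q\in\mathbb R_{\ge0}^Y$ *balanced* if $\sum_y q_y\,y=0$. The next two lemmas rest on standard decomposition and fixed-point arguments, and are proved in Appendix A.

**Lemma 1.** *For every finite $Y\subset\mathbb Z^m$ there is an integer $g\ge1$ with the following properties.*

*(a) For every nonzero balanced $q$, there is an integer balanced $h$ with the same support and $\|h\|_1\le g$.*

*(b) For every $c\in\mathbb R^Y_{\ge0}$ and $s\ge0$, there is an integer balanced $q$ with $q_y\le(c_y-s)_+$ for all $y$ and*
$$\|c-q\|_1\le g\Big(1+s+\Big\|\sum_y c_y\,y\Big\|\Big).$$

From now on $g$ is the constant for $Y=X$.

**Lemma 2.** *Let $\Delta=\min_{p\in P}\|\sum_x C_x(p)\,x\|$. For every profile, $\mathbb E_\xi[\Delta]=O(\sqrt n)$.*

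A *signal* is a pair $\sigma=(p,q)$ with $p\in P$ and $q\in\{0,\dots,n\}^X$ balanced. The set $\Sigma$ of signals has size $n^{O(1)}$.

### 3.2 Differential Privacy

**Definition 4 (Dwork et al., 2006).** A map from report profiles to distributions $\pi$ on $\Sigma$ is *$\varepsilon$-differentially private* if changing one report changes each $\pi(\sigma)$ by a factor of at most $e^\varepsilon$.

**Theorem 3 (McSherry and Talwar, 2007).** *Suppose that changing one report changes each loss $\ell(\sigma)$ by at most $G$. Then $\pi(\sigma)\propto\exp(-\varepsilon\ell(\sigma)/(2G))$ is $\varepsilon$-differentially private. Moreover, for every $s\ge 0$,*
$$\pi\{\sigma:\ \ell(\sigma)\ge\min\ell+s\}\le|\Sigma|\,e^{-\varepsilon s/(2G)}.$$

We also use the Chernoff and Hoeffding bounds, which hold for sampling without replacement (Hoeffding, 1963).

## 4 Private Signals Can Be Made Exactly Truthful

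This section isolates the incentive argument. Let $\pi$ be $\varepsilon$-differentially private with full support. Let $\pi^{-i}$ be the distribution obtained when $i$'s report is replaced by the null report, and define
$$\kappa_i(\sigma)=e^{-\varepsilon}\,\frac{\pi^{-i}(\sigma)}{\pi(\sigma)}.$$
Privacy gives $1-2\varepsilon\le e^{-2\varepsilon}\le\kappa_i(\sigma)\le1$.

**Theorem 4.** *Fix a constant $a\in(0,1]$. For each $\sigma$, let $M_i(\sigma)$ be a finite menu of outcomes that contains $(0,0)$ and does not depend on $i$'s report. Suppose $i$'s outcome has the following distribution: for each $\sigma$, with probability $a\,\pi(\sigma)\kappa_i(\sigma)$ she gets her reported best element of $M_i(\sigma)$, and with the remaining probability she gets $(0,0)$. Then the mechanism is truthful for $i$.*

*Proof.* We have $a\,\pi(\sigma)\kappa_i(\sigma)=a\,e^{-\varepsilon}\pi^{-i}(\sigma)$, which does not depend on $i$'s report. So she faces a lottery over menus that she cannot influence. An honest report selects a best element of every menu. ∎

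The theorem constrains only each trader's own lottery. We are free to correlate different traders' outcomes, and we use this freedom to clear the market.

## 5 Truthful Market-Clearing Mechanism

We first describe how to trade once a signal is given.

> **Algorithm 1: Quota-Trade$(p,q)$**
>
> Go through a given group of traders in order of index. Offer each one $(0,0)$ and her contracts for all $x$ that have so far been picked fewer than $q_x$ times. Record her best option as her *pick*.

The following fact about serial choice is proved in Appendix A.

**Lemma 3.** *Suppose exactly $c_x$ traders in the group have favorite $x$, and $q\le c$. Then each $x$ is picked exactly $q_x$ times, and at most $B\|c-q\|_1$ traders miss their favorite.*

We now choose the signal privately. We assume that $n$ exceeds a constant depending on $X$; otherwise the mechanism makes no trades. Set
$$\varepsilon=\sqrt{\frac{\ln n}{n}},\qquad G=2g+2,\qquad L=\Big\lceil\frac{4G}{\varepsilon}\ln\big(n^2|\Sigma|\big)\Big\rceil,\qquad r=\lceil8\varepsilon n\rceil.$$
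Both $L$ and $r$ are $O(\sqrt{n\log n})$.

Most traders will be *regular*. Let $c_x(p)$ be the number of regular traders whose favorite at $p$ is $x$. For $\sigma=(p,q)$ define
$$\mathrm{short}(\sigma)=\sum_x\big(c_x(p)-q_x\big)_+,\qquad \mathrm{over}(\sigma)=\max_{x:\,q_x>0}\big(q_x+L-c_x(p)\big)_+,$$
with $\mathrm{over}(\sigma)=0$ if $q=0$. The first quantity counts unmet demand. The second penalizes quotas that are not safely below demand. Put
$$\ell(\sigma)=\mathrm{short}(\sigma)+(2g+1)\,\mathrm{over}(\sigma),\qquad \pi(\sigma)\propto e^{-\varepsilon\ell(\sigma)/(2G)},$$
and define $\kappa_i$ as in Section 4. Call $\sigma$ *fillable* if $q\le c(p)$.

> **Algorithm 2: Private-Exchange**
>
> 1. Draw the fees. Independently, split the traders uniformly at random into one *clerk*, a *reserve* $R_x$ of size $r$ for each $x\in X$, and $n_0$ regular traders.
> 2. Draw $\sigma=(p,q)$ with probability $(1-\frac1n)\,\pi(\sigma)$ if it is fillable, and $(1-\frac1n)\,n_0\,\pi(\sigma)$ if it is not. With the remaining probability, announce $p=0$ and stop without trade.
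> 3. Announce $p$. A member of $R_x$ *volunteers* if she strictly prefers her contract for $x$ to $(0,0)$. Call $\sigma$ *backed* if $R_x$ has at least $2\varepsilon q_x+g$ volunteers whenever $q_x>0$. If $\sigma$ is not backed, stop without trade.
> 4. Compute the picks of Quota-Trade$(p,q)$ on the regular traders.
> 5. If $\sigma$ is fillable, do the following for each $x$. Cancel the pick of each trader $i$ who picked $x$ with probability exactly $1-\kappa_i(\sigma)$, cancelling at most $\lceil2\varepsilon q_x\rceil$ picks in all. Execute the remaining picks, and replace each cancelled pick by a volunteer from $R_x$.
> 6. If $\sigma$ is not fillable, choose a regular trader $i$ uniformly at random. If she picked some $x\in X$, then with probability $\kappa_i(\sigma)$ do the following. Take $h$ from Lemma 1(a) for $q$. Execute her pick, together with the contracts of $h_x-1$ volunteers from $R_x$ and of $h_y$ volunteers from $R_y$ for each $y\ne x$.
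> 7. Pay the fees of all executed contracts to the clerk.

Volunteers are used in order of index. A trader other than the clerk who has no executed contract gets $(0,0)$. For fixed $X$, the mechanism examines polynomially many signals.

We can now state the upper bound of Theorem 1 formally.

**Theorem 5.** *Private-Exchange is admissible and truthful. For every profile, the expected number of traders who are not competitive at the announced prices is $O(\sqrt{n\log n})$.*

The proof has three parts. Lemma 4 analyzes the signal, Lemma 5 gives the exact guarantees, and Lemma 6 counts the traders who miss their favorite. Call $\sigma$ *good* if $\ell(\sigma)<\min\ell+L/2$.

**Lemma 4.** *Fix the fees and the split. Then $\pi$ is $\varepsilon$-differentially private. For every report profile, the signals that are not good have $\pi$-probability at most $n^{-2}$. A good signal satisfies $c_x(p)\ge q_x+L/2$ whenever $q_x>0$, and in particular is fillable.*

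**Lemma 5.** *Private-Exchange is well defined, admissible and truthful.*

**Lemma 6.** *Given the fees, the expected number of traders who do not receive their favorite is $O(\Delta+\sqrt{n\log n})$.*

Theorem 5 follows from Lemmas 5 and 6 by averaging over the fees with Lemma 2.

*Proof of Lemma 4.* Changing one report raises at most one count $c_x(p)$ by one and lowers at most one by one. So $\mathrm{short}$ and $\mathrm{over}$ each change by at most $1$, and $\ell$ changes by at most $G$. Theorem 3 gives privacy. It also bounds the probability of the signals that are not good by $|\Sigma|e^{-\varepsilon L/(4G)}\le n^{-2}$.

We next show that every signal satisfies
$$\ell(\sigma)\ge\min\ell+\mathrm{over}(\sigma).\tag{1}$$
Let $s=\mathrm{over}(\sigma)$. This is an integer, and we may assume $s\ge1$. Apply Lemma 1(b) to the balanced vector $q$. We get an integer balanced $q'$ with $q'_x\le(q_x-s)_+$ and $\|q-q'\|_1\le g(1+s)\le2gs$. If $q'_x>0$, then $q'_x\le q_x-s\le c_x(p)-L$. Hence $\mathrm{over}(p,q')=0$, and
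$$\ell(p,q')\le\mathrm{short}(\sigma)+2gs=\ell(\sigma)-s.$$
This proves (1). A good signal therefore has $\mathrm{over}(\sigma)<L/2$, which is the last claim. ∎

*Proof of Lemma 5.* Fix the fees and the split.

*The mechanism is well defined.* By Lemma 4, unfillable signals have $\pi$-probability at most $n^{-2}$. So the probabilities in Step 2 sum to at most $(1-\frac1n)(1+\frac1n)\le1$.

For Step 5 we use systematic sampling (Madow, 1949). By Lemma 3, exactly $q_x$ traders picked $x$. Lay half-open intervals of lengths $1-\kappa_i(\sigma)\le2\varepsilon$ end to end, one for each of them. Draw $\theta$ uniformly from $[0,1)$, and cancel the picks whose intervals meet $\theta+\mathbb Z$. Each pick is cancelled with the required probability, and at most $\lceil2\varepsilon q_x\rceil$ are cancelled.

A backed signal has enough volunteers for Step 5, since $g\ge1$. It also has enough for Step 6, since $h$ has the same support as $q$ and its entries are at most $g$. In that step $h_x\ge1$, because only trades with $q_x>0$ can be picked.

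*Admissibility.* The vector counting executed contracts is $0$, $q$ or $h$. Each of these is balanced, so the market clears. The payments on executed contracts therefore sum to the total of their fees, which is nonnegative and goes to the clerk. Every executed contract is strictly preferred by its holder to $(0,0)$, and the clerk only receives money.

*Truthfulness for the clerk and the reserves.* The clerk's report is never read. The distribution of $\sigma$ does not depend on the report of a member of $R_x$. Given $\sigma$, her report matters only through whether she volunteers. If she does not, she gets $(0,0)$. If she does, she gets either $(0,0)$ or her contract for $x$. So it is optimal to volunteer exactly when she strictly prefers that contract.

*Truthfulness for a regular trader $i$.* If $\sigma$ is backed, let $M_i(\sigma)$ be the menu offered to $i$ in Quota-Trade$(p,q)$. Otherwise let $M_i(\sigma)=\{(0,0)\}$. This menu depends only on $\sigma$, the reserves' reports and the reports of earlier regular traders. In particular it does not depend on $i$'s report, because picks are computed before any cancellation.

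Suppose her best element of $M_i(\sigma)$ is a contract. If $\sigma$ is fillable, the probability that $\sigma$ is drawn and her pick is executed is
$$\big(1-\tfrac1n\big)\,\pi(\sigma)\cdot\kappa_i(\sigma).$$
If $\sigma$ is not fillable, that probability is
$$\big(1-\tfrac1n\big)\,n_0\,\pi(\sigma)\cdot\frac1{n_0}\cdot\kappa_i(\sigma).$$
These are the same, so it does not matter that her report can affect which signals are fillable. In all other cases she gets $(0,0)$. Theorem 4 applies with $a=1-\frac1n$. ∎

*Proof of Lemma 6.* We first show that good signals are very likely to be backed. Fix $p$ and $x$ with $C_x(p)\ge L/2$. The number of members of $R_x$ whose favorite is $x$ is hypergeometric, with mean
$$\mu=\frac{r\,C_x(p)}{n}\ \ge\ 8\varepsilon\,C_x(p)\ \ge\ 16G\ln\big(n^2|\Sigma|\big).$$
All of these traders volunteer. Their number is less than $\mu/2$ with probability at most $e^{-\mu/8}$, and
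$$\mu/2=\mu/4+\mu/4\ge2\varepsilon\,C_x(p)+g.$$
Take a union bound over the at most $B|\Sigma|$ pairs $(p,x)$. With probability at least $1-1/n$ over the split, every pair with $C_x(p)\ge L/2$ has at least $2\varepsilon C_x(p)+g$ volunteers. By Lemma 4, a good signal has $C_x(p)\ge q_x+L/2$ whenever $q_x>0$. So on this event every good signal is backed.

Next we bound $\min\ell$. Let $p$ attain $\Delta$. Removing the clerk and the reserves gives
$$\Big\|\sum_x c_x(p)\,x\Big\|\le\Delta+D(Br+1).$$
Lemma 1(b), applied to $c(p)$ with $s=L$, yields a signal with $\mathrm{over}=0$. Hence
$$\min\ell\le g\big(1+L+\Delta+D(Br+1)\big).$$

Step 2 draws a good signal with probability at least $(1-\frac1n)(1-n^{-2})\ge1-2/n$. Suppose the drawn signal is good and backed. A trader can then miss her favorite in three ways.

- She is not regular. There are $Br+1$ such traders.
- Her pick is not her favorite. By Lemma 3 there are at most $B\cdot\mathrm{short}(\sigma)\le B(\min\ell+L/2)$ such traders.
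- Her pick is cancelled. There are at most $2\varepsilon n+B$ such traders.

The total is $O(\Delta+\sqrt{n\log n})$. The remaining events have probability at most $3/n$, so they add at most $3$ to the expectation. ∎

We turn to Theorem 2. If the private signal is replaced by one computed from a sample, the reserve idea gives universal truthfulness at a slower rate.

**Theorem 6.** *There is an admissible, universally truthful mechanism for which, on every profile, the expected number of traders who are not competitive is $O(n^{2/3}\sqrt{\log n})$.*

*Proof.* Let $b=\lceil n^{2/3}\rceil$ and $s=\lceil\sqrt{b\ln(2Bn^2|P|)}\,\rceil$. Draw the fees and choose a random clerk. Split the others at random into groups of size $b$: a sample, a reserve $R_x$ for each $x$, and a sequence of batches. Fewer than $b$ traders are left idle.

Let $c(p)$ count favorites in the sample. Choose the signal $(p,q)$ that minimizes $\|c(p)-q\|_1$ subject to $q_x\le(c_x(p)-2s)_+$ for all $x$. If some $R_x$ has fewer than $q_x$ volunteers, stop. Otherwise run Quota-Trade$(p,q)$ on each batch in turn, and execute all picks. The first time a batch leaves a quota unfilled, fill all its quotas with volunteers and stop. The fees go to the clerk.

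Each processed batch, together with any volunteers, trades exactly $q$. So the mechanism is admissible, as in Lemma 5. The sample and the idle traders never trade, and the clerk's report is never read. The argument for the reserves is unchanged. A trader in a batch cannot affect her menu, and her pick is always executed. This proves universal truthfulness.

By Hoeffding's inequality and a union bound, the following holds with probability at least $1-1/n$. For every group, every $p$ and every $x$, the number of members with favorite $x$ is within $s$ of $(b/n)C_x(p)$. On this event every group has at least $q_x$ members with favorite $x$, so the mechanism never stops early.

Lemma 1(b), applied at the price attaining $\Delta$, shows that the chosen signal has $\|c(p)-q\|_1=O(s+b\Delta/n)$. Each batch's counts are within $2s$ of the sample's. By Lemma 3, $O(s+b\Delta/n)$ traders per batch miss their favorite. There are at most $n/b$ batches and $O(b)$ other traders. The total is $O(ns/b+\Delta+b)$, and Lemma 2 finishes the proof. ∎

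Finally, suppose $u_i(x,t)=v_i(x)-t$, where $v_i(0)=0$ and $v_i(x)\in[-1,1]\cup\{-\infty\}$. Let $\mathrm{OPT}$ be the maximum of $\sum_iv_i(y_i)$ over trades with $\sum_iy_i=0$.

**Theorem 7.** *For such utilities, Private-Exchange has expected gains from trade at least $\mathrm{OPT}-O(\sqrt{n\log n})$. The mechanism of Theorem 6 has expected gains from trade at least $\mathrm{OPT}-O(n^{2/3}\sqrt{\log n})$.*

*Proof.* Consider any run of an admissible mechanism in which $N$ traders are not competitive at $p$. It suffices to show that $\sum_iv_i(x_i)\ge\mathrm{OPT}-O(1+N)$.

Let $(y_i)$ attain $\mathrm{OPT}$, and let $S$ be the set of competitive traders. By Definition 2, every $i\in S$ has
$$v_i(y_i)-v_i(x_i)\le p\cdot(y_i-x_i)+1/n.\tag{2}$$
Both allocations clear the market, so $\|\sum_{i\in S}(y_i-x_i)\|\le2DN$.

Let $Y$ be the set of differences of elements of $X\cup\{0\}$. Apply Lemma 1(b), with $s=0$, to the vector that counts the differences $y_i-x_i$ over $i\in S$. We obtain $S'\subseteq S$ with $\sum_{i\in S'}(y_i-x_i)=0$ and $|S\setminus S'|=O(1+N)$.

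Summing (2) over $S'$, the prices cancel and the loss is at most $1$. Each of the other $O(1+N)$ traders loses at most $2$, since $v_i(x_i)$ is finite by individual rationality. ∎

## 6 Conclusions

Private prices and quotas, supported by a small reserve of traders, give an exchange that is exactly truthful, exactly balanced, and nearly competitive for arbitrary preferences over a fixed set of trades. By Appendix B, the number of traders it sacrifices is optimal up to a factor of $\sqrt{\log n}$.

Three questions remain. Our lower bound concerns competitive traders and uses income effects, so we do not know whether the welfare loss in Theorem 7 is optimal. We also do not know whether universal truthfulness is compatible with the $\sqrt n$ rate. Finally, it would be useful to identify markets in which the dependence on $X$ can be made polynomial in the number of goods.

## A Proofs of Market Lemmas

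*Proof of Lemma 1.* Call $S\subseteq Y$ a *cycle* if it is the support of a nonzero balanced vector. The balance equations are rational, so each cycle $S$ is also the support of an integer balanced vector. Fix one such vector $h^S$ for each cycle. There are finitely many cycles, so their norms $\|h^S\|_1$ are bounded by some $H$. This proves (a).

For (b), start from $c$. While the support of the current vector contains a cycle $S$, subtract the largest multiple of $h^S$ that keeps the vector nonnegative. Each step shrinks the support. After $k\le|Y|$ steps we have
$$c=\sum_{j=1}^k\lambda_jh^j+c',$$
where the support of $c'$ contains no cycle.

If a nonempty set $T$ contains no cycle, then $\|\sum_yw_y\,y\|>0$ for every probability vector $w$ on $T$. By compactness, and because there are finitely many such $T$, there is a constant $H'$ with
$$\|c'\|_1\le H'\Big\|\sum_yc'_y\,y\Big\|=H'\Big\|\sum_yc_y\,y\Big\|.$$

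Let $q=\sum_j\lfloor(\lambda_j-s)_+\rfloor\,h^j$, which is integer and balanced. If $q_y>0$, then some $j$ has $h^j_y\ge1$ and $\lambda_j>s$, so $c_y-q_y\ge s$. Also
$$\|c-q\|_1\le\|c'\|_1+|Y|H(s+1).$$
Any integer $g\ge\max\{1,H,H',|Y|H\}$ works. ∎

*Proof of Lemma 2.* For $p\in\mathbb R^m$ let $z(p)=\mathbb E_\xi\sum_xC_x(p)\,x$. Trader $i$'s favorite is a function of her payment vector $(p\cdot x+\xi_{i,x})_{x\in X}$. This function is measurable because utilities are monotone in the payment. The payment vector is uniform on a cube of side $1/n$, so moving $p$ to $p'$ changes its law by at most $nBD\|p-p'\|$ in total variation. Hence $z$ is $O(n^2)$-Lipschitz.

Let $\Pi$ be the projection onto the ball of radius $n$. By Brouwer's theorem there is a point $p^*=\Pi(p^*+z(p^*))$. Either $z(p^*)=0$, or $\|p^*\|=n$ and $z(p^*)$ is a positive multiple of $p^*$. Nobody's favorite costs more than $1$, so $p^*\cdot z(p^*)\le n$. In both cases $\|z(p^*)\|\le1$.

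Round the coordinates of $p^*$ toward zero to get $\hat p\in P$. Then $\|z(\hat p)\|=O(1)$. The vector $\sum_xC_x(\hat p)\,x$ is a sum of $n$ independent vectors of norm at most $D$. Its expected distance from its mean $z(\hat p)$ is therefore at most $D\sqrt n$. ∎

*Proof of Lemma 3.* Suppose $x$ is picked fewer than $q_x$ times. Then it is on every menu, so all $c_x\ge q_x$ traders whose favorite is $x$ pick it. This is a contradiction.

With quotas $c$, everyone gets her favorite. We lower the quotas from $c$ to $q$ one unit at a time, and show that each step changes at most $B$ picks.

Compare two runs whose quotas differ by one unit. We claim that at every point the remaining quotas either agree, or differ by one extra unit of a single trade $y$ in the first run. Equal picks preserve this. If a trader's picks differ, then $y$ is exhausted in the second run and she takes its last unit in the first. In the second run she takes another trade, which becomes the extra unit, or she takes nothing, and the runs agree from then on. In either case $y$ is now exhausted in both runs. This can happen at most once for each $y\in X$. ∎

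## B Truthful Mechanisms Must Sacrifice Some Traders

We prove the lower bound in Theorem 1. It uses neither budget balance nor individual rationality. The idea is that a seller who cares mainly about the price per unit can withhold a unit at almost no cost. Truthfulness then forces the price to respond slowly to supply, while market clearing forces it to respond quickly.

**Theorem 8.** *Let $m=1$ and $X=\{1,-1,-2\}$. Suppose a truthful mechanism always clears the market and announces a price. Suppose also that on every profile, the expected number of traders who are not competitive is at most $U$. Then $U=\Omega(\sqrt n)$.*

*Proof.* Assume that $n$ is large and $U\le\sqrt n$. Let $\eta=2/n$. There are $s=\lfloor2n/5\rfloor$ sellers and $b=n-s$ buyers, and everyone has $u(0,t)=-t$. A buyer has $u(1,t)=1-t$ and cannot sell. A seller of type $k\in\{1,2\}$ cannot buy, and has
$$u(-h,t)=-\frac th-\frac14+\eta\,\mathbf 1[h=k],\qquad h\in\{1,2\}.$$

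Definition 2 has three consequences.

- A competitive seller of type $k$ sells either $k$ units or none. The other quantity gives her at most $p-\frac14$, which is less than $u(-k,-kp+1/n)$.
- If $p>1/2$, she sells $k$ units.
- If $p<1-1/n$, a competitive buyer buys.

Let $\mathcal D_j$ be the distribution on profiles in which a uniformly random set of $j$ sellers has type 2. Write $[y]$ for $y$ clipped to $[0,1]$, and let $F_j$ be the expectation of $[p-\frac14]$ under $\mathcal D_j$. Put $j_0=b-s$ and $w=\lfloor30U\rfloor+1$. By Markov's inequality, with probability at least $0.9$ the number $N$ of traders who are not competitive is at most $10U$, and so $3N<w$.

*The price must move.* Take $j=j_0-w$ and suppose $3N<w$. If $p<1-1/n$, then
$$\sum_ix_i\ge b-(s+j)-3N=w-3N>0,$$
which is impossible. So $p\ge1-1/n$, and $F_{j_0-w}\ge0.9\cdot0.7=0.63$.

Now take $j=j_0+w$ and suppose $3N<w$. If $p>1/2$, then $\sum_ix_i\le-w+3N<0$, which is impossible. So $p\le1/2$, and $F_{j_0+w}\le0.25+0.1=0.35$.

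*The price cannot move quickly.* Fix $j$ with $j_0-w<j\le j_0+w$. Both $j$ and $s-j+1$ are $\Omega(n)$. Draw a profile from $\mathcal D_j$ and a uniformly random seller $i$ of type 2. Measure her payoff by $[u_i]$, her true utility clipped to $[0,1]$.

If she reports honestly and is competitive, her payoff is at most $[p-\frac14]+\eta$. Her expected honest payoff is therefore at most
$$F_j+\eta+\frac Uj.$$

If she reports type 1, the reported profile has law $\mathcal D_{j-1}$, and she is a uniformly random seller of type 1 in it. If she is competitive for that report, her reported utility is at least $\max\{0,p-\frac14\}$, and her true utility is at most $\eta$ smaller. Her expected payoff is therefore at least
$$F_{j-1}-\eta-\frac U{s-j+1}.$$

Truthfulness gives $F_{j-1}-F_j=O((1+U)/n)$. Summing over the $2w$ values of $j$ gives $0.28\le O((1+U)^2/n)$. Hence $U=\Omega(\sqrt n)$. ∎
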